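\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\lcm}{\operatorname{lcm}}

\title{Linear forms in logarithms of almost all integers\\
and the Lang--Waldschmidt inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
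Let $n\ge1$ and $\eps>0$. We prove that all but $O(A^n(\log A)^{-c})$ of the tuples of
positive integers $a_1,\dots,a_n\le A$ satisfy
\[
 |b_0+b_1\log a_1+\dots+b_n\log a_n|\ \ge\ (\log A)^{-\eps}\prod_{l=1}^n\max(1,|b_l|)^{-1-\eps}
\]
for all integers $b_0,\dots,b_n$ with $(b_1,\dots,b_n)\ne0$. The exponent is best possible,
the coefficients are unrestricted, and all constants are effective. For a typical tuple
Baker's theory gives an exponent of order $(\log A)^n$, while the theorems of 2026 with the
optimal exponent concern fixed numbers. It follows that almost all tuples satisfy the
inequality conjectured by Lang and Waldschmidt up to a factor $\max_l|b_l|$; we remove this
factor when $\max_l|b_l|\le\exp\exp(A^c)$. Part~I shows, by a Wronskian, that few tuples
have a small form with coefficients of one given size. Part~II treats small forms of very
different sizes that belong to different tuples: they can occur at only an exponentially
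small proportion of the vertices of a multiplicative cube. Part~III combines the two by
exchanging prime factors at random.
\end{abstract}

\section{Introduction}

\subsection{Linear forms with a constant term}

For $b\in\Z^n$ put $H(b)=\max_l|b_l|$ and $\Pi(b)=\prod_l\max(1,|b_l|)$. Given $n$ and
$\eps$, we say that a property holds for \emph{almost all tuples}
$a\in\{1,\dots,A\}^n$ if, for every integer $A\ge3$, it fails for at most
$CA^n(\log A)^{-c}$ of them. Here $c,C>0$ are effectively computable from $n$ and $\eps$.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $\eps>0$. Almost all tuples $a\in\{1,\dots,A\}^n$ satisfy
\begin{equation}\label{eq:main}
 |b_0+b_1\log a_1+\dots+b_n\log a_n|\ \ge\ (\log A)^{-\eps}\,\Pi(b)^{-1-\eps}
\end{equation}
simultaneously for all $b_0\in\Z$ and all $b\in\Z^n\setminus\{0\}$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\eps>0$.
\begin{enumerate}
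\item Almost all integers $a\le A$ satisfy $|\log a-p/q|\ge(\log A)^{-\eps}q^{-2-\eps}$ for
all $p\in\Z$ and $q\ge1$.
\item For almost all tuples the left side of \eqref{eq:main} is at least
$(\log A)^{-\eps}H(b)^{-n-\eps}$ for all $b_0$ and all $b\ne0$.
\item Almost all pairs $x,y\le A$ satisfy
$|x^p-y^q|\ge\frac12(\log A)^{-\eps}(pq)^{-1-\eps}\max(x^p,y^q)$ for all $p,q\ge1$.
\end{enumerate}
\end{corollary}

Dirichlet's theorem shows that $1+\eps$ cannot be replaced in \eqref{eq:main} by a number
below $1$, for any tuple. The bound for the exceptional set has the right shape as well:
the single vector $b=(1,0,\dots,0)$ already excludes $\gg A^n(\log A)^{-\eps}$ tuples.

\subsection{Homogeneous forms}

For fixed $n$, the conjecture of Lang and Waldschmidt \cite[pp.~212--217]{La},
\cite[Conjecture~2.5]{W} predicts that
\begin{equation}\label{eq:LW}
 |a_1^{b_1}\cdots a_n^{b_n}-1|\ \ge\
 \frac{C(n,\eps)\,H(b)}{|b_1\cdots b_n\,a_1\cdots a_n|^{1+\eps}}
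\end{equation}
for positive integers $a_l$ and non-zero integers $b_l$, unless the left side is zero.

\begin{theorem}\label{thm:hom}
Let $n\ge1$ and $\eps>0$. There is an effective $c>0$ such that almost all tuples
$a\in\{1,\dots,A\}^n$ satisfy
\begin{equation}\label{eq:hom}
 |b_1\log a_1+\dots+b_n\log a_n|\ \ge\ (\log A)^{-\eps}\,H(b)\,\Pi(b)^{-1-\eps}
\end{equation}
for all $b\in\Z^n$ with $0<H(b)\le\exp\exp(A^c)$.
\end{theorem}

\begin{corollary}\label{cor:LW}
Almost all tuples satisfy \eqref{eq:LW} with $C(n,\eps)=1$ whenever
$H(b)\le\exp\exp(A^c)$. With $1$ in place of the numerator, they satisfy it for all $b$.
\end{corollary}

This is not a proof of \eqref{eq:LW}. An exceptional set of tuples remains, and beyond the
doubly exponential range the factor $H(b)$ is missing.

\subsection{Context and method}

\paragraph{Relation to earlier work.}
Two kinds of lower bound are known. Baker's theory is effective and uniform in the $a_l$.
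It gives $\log|\sum_lb_l\log a_l|\ge-C(n)\log a_1\cdots\log a_n\log(eH(b))$ for $a_l\ge2$
and a non-zero form \cite{BW,M}, so its exponent is of order $(\log A)^n$ for a typical
tuple. Bounded effective exponents are classical for numbers very close to $1$ \cite{Ba,Sh}.

The second kind has a small exponent, for fixed numbers. It begins with OpenAI's proof that
$\pi$ has irrationality exponent $2$ \cite{OAI}. That method gave the exponent $2$ for
logarithms of rational numbers \cite{LJZ,L}, the optimal exponent $n$ for forms with a
constant term in $n$ such logarithms \cite{C}, and bounds for algebraic numbers \cite{CC};
the constants are ineffective. OpenAI has since obtained the exponent $2$ for every real
irrational number in the field generated over $\overline\Q$ by iterated integrals on curves
(\cite{OAI2}, as stated in \cite[(4.1)]{H}), for instance for $\log2/\log3$. These
statements do not bound the last exceptional $b$. They are compatible with every tuple
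having one enormous exception.

As far as we know, no bound uniform in $b$, with an exponent independent of $A$ and a
controlled constant, was known for a positive proportion of tuples, even for $n=1$. For
random real numbers \eqref{eq:main} is the Borel--Cantelli lemma. For integers that
argument stops when $\Pi(b)$ reaches a power of $A$, since there are finitely many tuples
and infinitely many $b$.

\paragraph{The idea for one scale.}
Call $\log\Pi(b)$ the \emph{scale} of a form that is too small. Let the tuple move along a
short segment. One auxiliary construction serves the whole segment, and each point with a
small form at the given scale is a zero of high order of one Wronskian. So there are few
such points (Theorem~\ref{thm:A}). The construction is in the spirit of the graded Pad\'e
approximations of \cite{Ch}. Only differences of logarithms enter the arithmetic, so the
logarithms may be shifted by arbitrary real constants. This lets us vary a single prime
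factor of each $a_l$.

\paragraph{The idea for many scales.}
The estimate for one scale cannot be summed over infinitely many scales. Roth's method
cannot exclude one approximation, but it does exclude many with separated scales \cite{DR}.
We let these approximations belong to \emph{different} tuples, the vertices $a(s)$,
$s\in\{0,1\}^N$, of a cube on which each $\log a_l(s)$ is an affine function.

Multiplication by an affine function raises the degree of a polynomial in $s$ by one. For a
degree $j$ slightly below $N/2$, the polynomials of degree at most $j$ form a space of
dimension exponentially smaller than $2^N$, and this dimension hardly grows when $j$ is
replaced by $j+1$. We index the centers of interpolation by $n$-tuples of such polynomials.
They lie in a torus of small dimension, of which every vertex is a character. The slow
growth gives the optimal exponent. The small dimension means that an exponentially small
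proportion of exceptional vertices is already contradictory (Theorem~\ref{thm:B}).

The weighted jets, the truncation of logarithms and the passage from curves to jets come
from \cite{OAI}. Several torus coordinates appear in \cite{L,C}, and boxes of centers with
labels in \cite{CC}; here the labels have $n$ nested levels. Our proof of the curve
inequality eliminates one variable at a time, a device related to \cite{EV}. Nearly
invariant spaces of polynomials are familiar from moving targets \cite{St}, the Hilbert
function inequality behind Lemma~\ref{lem:growth} is of the type studied in \cite{NW}, and
exchanging prime factors is a standard device in multiplicative number theory \cite{K}.

\paragraph{Organization and conventions.}
Parts~I and~II do not depend on each other, and each has its own notation. Part~III deduces
the theorems. The proofs have not been formally verified. We may assume $\eps\le1$, and we
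put
\[
 \eta=1/\lceil200n^2/\eps\rceil .
\]
Constants, including those implied by $O(\cdot)$, $\ll$ and ``large'', are effective and
depend only on $n$ and $\eps$. The one exception is the auxiliary degree $H$ of Part~II,
which tends to infinity after everything else is fixed. We use
$\lcm(1,\dots,T)\le e^{2T}$. A \emph{power relation} for $a$ is an identity
$\prod_la_l^{b_l}=1$ with $b\in\Z^n\setminus\{0\}$.

\begin{definition}\label{def:exc}
An \emph{exception} for $\xi=(\xi_0,\dots,\xi_n)\in\R^{n+1}$ is a pair
$(b_0,b)\in\Z\times\Z^n$ with $\Pi(b)\ge2$ and
$|b_0\xi_0+\dots+b_n\xi_n|\le\Pi(b)^{-1-\eps}$. Its \emph{scale} is $\log\Pi(b)$. An
exception for a tuple $a$ is an exception for $(1,\log a_1,\dots,\log a_n)$.
\end{definition}

\part{One scale}

\section{Exceptions in a box}

Let $\mathcal L$ be $\{1,\dots,n\}$ or $\{0,1,\dots,n\}$. In the first case we set $\xi_0=1$
throughout. The second case is used for homogeneous forms.

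\begin{theorem}[Theorem A]\label{thm:A}
There are $\kappa,C>0$ with the following property. For $l\in\mathcal L$ let $y_l\ge2$ and
$x_l$ be real, and put $y_*=\min_ly_l$, $y^*=\max_ly_l$. Suppose that $w\ge C\log y^*$ and
$0\le x_l\le w^2$. Then at most
\[
 C\,(\log y^*)\,y_*^{-\kappa}\prod_{l\in\mathcal L}y_l
\]
integer vectors $p$ with $y_l<p_l\le2y_l$ are such that the vector $\xi$ with
$\xi_l=x_l+\log p_l$ $(l\in\mathcal L)$ has an exception of scale in $[w,2w]$.
\end{theorem}

Put $\kappa=\eta^2/70$ and $\ell=\lceil y_*^\kappa\rceil$. By enlarging $C$ we may assume
that $y_*$ and $w$ are large.

\begin{proposition}\label{prop:segment}
Let $y_l'\in[y_l/2,2y_l]$ $(l\in\mathcal L)$ be distinct integers and
$\xi_l(t)=x_l+\log(y'_l+t)$. Then $\xi(t_0)$ has an exception of scale in $[w,2w]$ for
$O(\log y^*)$ integers $t_0\in[0,\ell)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
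There are $O(y_*^{-1}\prod_ly_l)$ vectors $p$ with two equal coordinates. Every other $p$
has the form $y'+(t_0,\dots,t_0)$ with $0\le t_0<\ell$, with $y'$ as in the proposition, and
with $\ell\mid y'_n$. There are $O(\ell^{-1}\prod_ly_l)$ such vectors $y'$.
\end{proof}

\section{The construction}

To prove Proposition~\ref{prop:segment}, round each $\log\max(1,|b_l|)$, $1\le l\le n$, up
to a multiple $g_l$ of $\eta w$. There are $O(1)$ possible vectors $(g_l)$, so we fix one.
Put $g=\sum_lg_l$ and $G=g+\eps w/2$. Then $g\le3w$ and $G\le3.5w$, and the exceptions
under consideration satisfy
\begin{equation}\label{eq:class}
 |b_l|\le e^{g_l}\quad(1\le l\le n),\qquad
 |\Lambda|\,e^{G}\le e^{-(\eps/2-n\eta)w}\le e^{-3\eta w},\qquad
 \Lambda=\sum_{l=0}^nb_l\xi_l(t_0).
\end{equation}
Choose an integer $d=O(1)$ with $(1+1/d)^{n+1}\le1+\eta$, and put
\[
 M=d^{|\mathcal L|},\qquad D_1=\lceil16w/\log y_*\rceil,\qquad D=D_1/\eta,\qquad D'=D+D_1 .
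\]
Since $2\ell\le y_*^{2\kappa}$ and $D'\le34w/(\eta\log y_*)$, we have
$(2\ell)^{D'}\le e^{\eta w}$.

Let $X=(X_l)_{l\in\mathcal L}$ and $U=(U_l)_{l\in\mathcal L}$ be variables, with $U_0=1$ if
$0\notin\mathcal L$. For polynomials $P_0,\dots,P_n$ in $t$ and $X$ put
\[
 R_l(t,U)=U_0\,P_l\bigl(t,\xi(t)-U\bigr)-U_l\,P_0\bigl(t,\xi(t)-U\bigr)\qquad(1\le l\le n).
\]

\begin{lemma}\label{lem:aux}
There are $P_0,\dots,P_n\in\Z[t,X]$, not all zero, of degree less than $D$ in $t$ and less
than $d$ in each $X_l$, with coefficients of modulus at most $e^G$, such that for
$|t|\le2\ell$ every coefficient of $R_l$, as a polynomial in $U$, has modulus at most
$w^{O(1)}e^{-g_l-2\eta w}$.
\end{lemma}

\begin{proof}
On $|t|\le y_*/4$ the $\xi_l$ are holomorphic and bounded by $2w^2$. Hence, for polynomials
of the stated degrees and size, the coefficient of $t^jU^\mu$ in $R_l$ is a real number of
modulus at most
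\begin{equation}\label{eq:coef}
 w^{O(1)}e^G\min\bigl(1,(y_*/4)^{D-j}\bigr).
\end{equation}
For each $l$ there are at most $(1+\eta)^2MD\le(1+3\eta)MD$ such coefficients with $j<D'$.
Cut their ranges into intervals of length $e^{-g_l-3\eta w}$. The logarithm of the number of
boxes is at most
\[
 (1+3\eta)MD\sum_{l=1}^n(G+g_l+4\eta w)
 =(1+3\eta)MD\bigl((n+1)G-\tfrac12\eps w+4n\eta w\bigr).
\]
This is less than $(n+1)MDG$, because $12(n+1)\eta+4n\eta<\eps/2$. There are at least
$e^{(n+1)MDG}$ tuples of polynomials with coefficients in $[0,e^G]$. Two of them fall into
one box, and we take their difference.

On $|t|\le2\ell$ the terms with $j<D'$ contribute at most $D'e^{-g_l-2\eta w}$. By
\eqref{eq:coef} and $(y_*/4)^{-D_1}\le e^{-8w}$, the others contribute at most
$w^{O(1)}e^{G+\eta w-8w}\le e^{-4w}$.
\end{proof}

\section{Vanishing and the end of the proof}

\begin{lemma}\label{lem:vanish}
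Let $t_0\in[0,\ell)$ be an integer and $(b_0,b)$ an exception satisfying \eqref{eq:class}.
Then $\sum_{l=0}^nb_lP_l\ne0$, and
\[
 F(t)=\sum_{l=0}^nb_lP_l\bigl(t,\xi(t)-\xi(t_0)\bigr)
\]
vanishes at $t_0$ to order at least $T=\lfloor c_1w/\log y^*\rfloor$, where $c_1>0$ is a
constant.
\end{lemma}

\begin{proof}
Suppose that $\sum_lb_lP_l=0$. Then
\[
 \sum_{l=1}^nb_lR_l=-(b_0U_0+\dots+b_nU_n)\,P_0\bigl(t,\xi(t)-U\bigr).
\]
On $|t|\le1$ the coefficients in $U$ of the left side have modulus less than $1$. If
$P_0\ne0$, the part of top degree in $U$ of the right side is non-zero and has coefficients
in $\Z[t]$, which is impossible. So $P_0=0$. The same argument applied to
$R_l=U_0P_l(t,\xi(t)-U)$ gives $P_l=0$ for every $l$, a contradiction.

For the second assertion we use the identity
\[
 \xi_0(t_0)F(t)=\Lambda\,P_0\bigl(t,\xi(t)-\xi(t_0)\bigr)+\sum_{l=1}^nb_lR_l\bigl(t,\xi(t_0)\bigr).
\]
We have $\xi_0(t_0)\ge1$. By \eqref{eq:class} and Lemma~\ref{lem:aux},
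$|F|\le w^{O(1)}e^{-2\eta w}\le e^{-\eta w}$ on $|t|\le2\ell$. So the Taylor coefficients of
$F$ at $t_0$ have modulus at most $e^{-\eta w}$.

Put $p_l=y'_l+t_0$. Then $\xi_l(t)-\xi_l(t_0)=\log(1+(t-t_0)/p_l)$. Hence the first $T$
Taylor coefficients are rational, with the common denominator
$\lcm(1,\dots,T)^{(n+1)d}\prod_lp_l^T=\exp O(T\log y^*)$. They vanish if $c_1$ is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:segment}]
Let $V\subset\C[t,X]$ be the $\C$-span of the $P_l$ and all their derivatives in $X$. Let
$f_1,\dots,f_\rho$ be a basis; $\rho\le(n+1)M=O(1)$. The map $f\mapsto f(t,\xi(t))$ is
injective. Indeed, the $y_l'$ are distinct, so by analytic continuation a polynomial
vanishing at $\xi(t)$ vanishes at all points of $\xi(t)+2\pi i\Z^{\mathcal L}$.

Put $\mathcal D=\partial_t+\sum_l(y_l'+t)^{-1}\partial_{X_l}$ and
$W=\det(\mathcal D^{i-1}f_j)_{1\le i,j\le\rho}$. Each $\partial_{X_l}$ commutes with
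$\mathcal D$ and acts on $V$ nilpotently, hence with trace zero. Therefore
$\partial_{X_l}W=0$ and $W\in\C(t)$. It is the Wronskian of the linearly independent
functions $f_j(t,\xi(t))$, so $W\ne0$. Multiplying row $i$ by $\prod_l(y'_l+t)^{i-1}$ turns
$W$ into a polynomial of degree $O(D)$.

The function $F$ of Lemma~\ref{lem:vanish} comes from the non-zero element
$\sum_lb_lP_l(t,X-\xi(t_0))$ of $V$. Choosing a basis that contains it, we see that $W$
vanishes at $t_0$ to order at least $T-\rho$. If $C$ is large, $T-\rho\gg w/\log y^*$. As
$D=O(w)$, there are $O(\log y^*)$ such points.
\end{proof}

\part{Many scales}

\section{Inputs from \texorpdfstring{\cite{OAI}}{[OAI]}}

Fix $k,m\ge1$, positive integers $\omega,v,w_1,\dots,w_m$, a rational $\theta\in(0,1)$, and
vectors $\lambda_1,\dots,\lambda_m\in\Z^k$. Put $v_i=w_i/\theta$ and $v_0=v$. In the
variables $Y_1,\dots,Y_k,X_1,\dots,X_m$, the monomial $Y^\alpha X^\gamma$ has \emph{weight}
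$\omega|\alpha|+w\cdot\gamma$.

Fix finitely many distinct \emph{centers} $(y,x)\in(\C^\times)^k\times\C^m$. The
\emph{chart} at a center is
\begin{equation}\label{eq:chart}
 Y_\nu=y_\nu(1+t_\nu),\qquad X_i=x_i+u_i+\sum_\nu\lambda_{i\nu}\log(1+t_\nu).
\end{equation}
The monomial $t^\alpha u^\beta$ has \emph{order} $v|\alpha|+\sum_iv_i\beta_i$. The
\emph{$H$-packet} of a polynomial is the family of its coefficients of order less than $H$
at all centers.

Let $Z\subset\C^{k+m}$ be an irreducible algebraic curve through at least one center. On
its smooth projective model put
\[
 \deg Z=\sum_P\max_{\nu,i}\Bigl(0,-\frac{\ord_PY_\nu}\omega,-\frac{\ord_PX_i}{w_i}\Bigr),
 \qquad
 \con Z=\sum_{P\text{ over a center}}\min_{\nu,i}\Bigl(\frac{\ord_Pt_\nu}v,\frac{\ord_Pu_i}{v_i}\Bigr).
\]

\begin{lemma}[From curves to packets]\label{lem:packets}
Let $\sigma>0$ be rational, and suppose that $\deg Z\ge(1+\sigma)\con Z$ for all such
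curves. Then for arbitrarily large integers $H$ the map from the polynomials of weight at
most $H$ to the $H$-packets is surjective.
\end{lemma}

This is \cite[Section~2.3]{OAI}, written there for $k=1$. We recall the proof, in which $k$
plays no role.

\begin{proof}
Choose a positive integer $H_0$ whose quotients by $\omega,w_i,v,v_i$ are integers. Let
$\mathcal X$ be the closure of $\C^{k+m}$ in its embedding by the monomials of weight at
most $H_0$, and let $\mathcal A$ be the hyperplane class. Let $\mathcal I$ be the ideal
sheaf with cosupport at the centers whose completion at each center is generated by the
$t_\nu^{H_0/v}$ and $u_i^{H_0/v_i}$. Blow it up, with exceptional divisor $E$.

The strict transform of $Z$ has degrees $H_0\deg Z$ and $H_0\con Z$ against $\mathcal A$ and
$E$. Every other curve misses $E$ or is contracted, and $-E$ is relatively ample. So
$\mathcal A-(1+\sigma)E$ is nef. As $\mathcal A-\delta E$ is ample for small $\delta>0$,
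the class $\mathcal A-E$ is ample \cite[Corollary~1.4.10]{Laz}.

For large $e$ the direct image of $\mathcal O(-eE)$ is $\mathcal I^e$
\cite[Lemma~5.4.24]{Laz}, and Serre vanishing gives
$H^1(\mathcal X,\mathcal I^e(e\mathcal A))=0$. So the sections of $e\mathcal A$ surject onto
$\mathcal O/\mathcal I^e$. For large $e$ they are polynomials of weight at most $eH_0$, and
the elements of $\mathcal I^e$ have order at least $eH_0$. Take $H=eH_0$.
\end{proof}

\section{The interpolation theorem}

For $J\subset\{1,\dots,m\}$ let $k_J$ be the rank of $(\lambda_i)_{i\in J}$. Let $K_J$ be
the largest number of centers at which $(y^{\lambda_i})_{i\in J}$ takes the same value.

\begin{theorem}\label{thm:interp}
Suppose that the $\lambda_i$ span $\Q^k$ and that, for a rational $\sigma\in(0,1)$,
\begin{gather}
 \frac v\omega+\sum_{i=1}^m\frac{v_{i-1}}{w_i}\le\sigma,\label{eq:sep}\\
 K_J\Bigl((1+2\sigma)\frac\omega v\Bigr)^{k-k_J}\bigl((1+2\sigma)\theta\bigr)^{m-|J|}<1
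 \qquad\text{for all }J\subsetneq\{1,\dots,m\}.\label{eq:vol}
\end{gather}
Then the conclusion of Lemma~\ref{lem:packets} holds.
\end{theorem}

\begin{proof}
By \eqref{eq:sep}, $v\le\omega$ and $v_0\le v_1\le\dots\le v_m$. Let $Z$ be a curve through
a center.

\emph{The set $J$.} On $Z$ put $\psi_i=dX_i-\sum_\nu\lambda_{i\nu}\,dY_\nu/Y_\nu$, and let
$J=\{i:\psi_i=0\}$. An exact differential has no residues. So for $i\in J$ the function
$Y^{\lambda_i}$ has no zeros or poles, and both it and $X_i$ are constant on $Z$. Thus $Z$
contains at most $K_J$ centers. The set $J$ is proper, since otherwise every coordinate
would be constant.

Choose $\mathcal N\subset\{1,\dots,k\}$ such that the $dY_\nu/Y_\nu$, $\nu\in\mathcal N$,
form a basis of the $\C$-span of all $dY_\nu/Y_\nu$ on $Z$. Then $|\mathcal N|\le k-k_J$,
and $\psi_i=dX_i-\sum_{\nu\in\mathcal N}\lambda'_{i\nu}\,dY_\nu/Y_\nu$ with constants
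$\lambda'_{i\nu}$. On a branch of $Z$ through a center, $u_i$ therefore equals
$u_i'=X_i-x_i-\sum_{\nu\in\mathcal N}\lambda'_{i\nu}\log(1+t_\nu)$.

\emph{An auxiliary polynomial.} We now use only the variables $Y_\nu$ $(\nu\in\mathcal N)$
and $X_i$ $(i\notin J)$. We ask for a polynomial $F\ne0$ of weight at most $H$ that has
order at least $(1+2\sigma)H$, in the coordinates $t_\nu,u'_i$, at each center on $Z$. As
$H\to\infty$, the ratio of the number of conditions to the number of unknowns has a limit
which is at most the left side of \eqref{eq:vol}. So $F$ exists for large $H$.

Give $\mathcal D_\nu=Y_\nu\partial_{Y_\nu}+\sum_{i\notin J}\lambda'_{i\nu}\partial_{X_i}$
the cost $v$, and $\partial_{X_i}$ the cost $v_i$. These derivations commute and do not
increase the weight. In a chart they are $(1+t_\nu)\partial_{t_\nu}$ and $\partial_{u_i'}$,
so each lowers the order by at most its cost. Let $\iota(F)\in[0,\infty]$ be the least cost
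of a derivative of $F$ that does not vanish on $Z$.

\emph{Elimination.} Let $i\notin J$, and let $f$ be a polynomial free of the $X_{i'}$ with
$i'>i$. Every derivative $g$ of $f$ satisfies, on $Z$,
\[
 dg=\sum_{\nu\in\mathcal N}(\mathcal D_\nu g)\frac{dY_\nu}{Y_\nu}
 +\sum_{i'\le i,\ i'\notin J}(\partial_{X_{i'}}g)\,\psi_{i'} .
\]
Here $\psi_i\ne0$. So if $\partial_{X_i}g$ does not vanish on $Z$, neither does one of $g$,
$\mathcal D_\nu g$, $\partial_{X_{i'}}g$ $(i'<i)$. Hence
\[
 \iota(f)\le\iota(\partial_{X_i}f)+v_{i-1}.
\]
Starting from $F$, apply this $\deg_{X_i}\le H/w_i$ times for each $i\notin J$, in
decreasing order. The result is a non-zero polynomial $F_0(Y)$ of degree at most
$H/\omega$. If $Y^\alpha$ is one of its monomials of top degree, then
$Y^\alpha\partial_Y^\alpha F_0$ does not vanish on $Z$. This operator is a polynomial of
degree $|\alpha|$ in the $Y_\nu\partial_{Y_\nu}$, so $\iota(F_0)\le vH/\omega$. By
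\eqref{eq:sep}, $\iota(F)\le\sigma H$.

\emph{Zeros and poles.} Some derivative of $F$ is thus non-zero on $Z$, has weight at most
$H$, and has order at least $(1+\sigma)H$ at the centers on $Z$. It has at least
$(1+\sigma)H\con Z$ zeros and at most $H\deg Z$ poles. So Lemma~\ref{lem:packets} applies.
\end{proof}

\section{Cubes and their center supplies}

\begin{definition}
A \emph{cube} of dimension $N\ge1$ and height $h\ge3$ is a map $s\mapsto a(s)$ from
$\{0,1\}^N$ to $n$-tuples of positive integers at most $e^h$, such that each
$\log a_l(s)$ is an affine function of $s$.
\end{definition}

\begin{theorem}[Theorem B]\label{thm:B}
There are $\gamma_0,C_0>0$ with the following property. Let $S$ be a set of vertices of a
cube of dimension $N$ and height $h$. Suppose that for each $s\in S$ the tuple $a(s)$ has no
power relation and has an exception of scale $w_s$, and that
\[
 w_s\ge C_04^N,\qquad\max(w_s/w_{s'},\,w_{s'}/w_s)\ge C_04^N\quad(s\ne s').
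\]
Then $|S|\le C_0(N+\log h)\,2^{(1-\gamma_0)N}$.
\end{theorem}

The proof occupies the rest of this part. We first turn exceptions into simultaneous
approximations; this is multiplicative transference, compare \cite{SW}.

\begin{lemma}[Transference]\label{lem:transfer}
Let $(1,\xi_1,\dots,\xi_n)$ have an exception of large scale $w_0$. There are integers
$w\in[w_0,2w_0]$, $q$, $p_1,\dots,p_n$, and numbers $\tau_l\in[0,2]\cap\eta\Z$, such that
\begin{equation}\label{eq:sim}
 1\le q\le e^w,\qquad|q\xi_l-p_l|\le e^{-\tau_lw},\qquad\sum_l\tau_l\ge1+20(n+1)\eta .
\end{equation}
\end{lemma}

\begin{proof}
Say $b_n\ne0$. Put $B_l=\max(1,|b_l|)$, $E=\lfloor\Pi(b)^{\eps/n}\rfloor$ and
$q_0=E^{n-1}\Pi(b)$. Sort the integers $0\le q\le q_0$ by the interval of length $1/(EB_l)$
that contains the fractional part of $q\xi_l$, for each $l<n$, and by the residue of
$qb_0+\sum_{l<n}b_l\lfloor q\xi_l\rfloor$ modulo $b_n$. There are $q_0$ boxes. So there are
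$1\le q\le q_0$ and integers $p_l$ with
\[
 |q\xi_l-p_l|\le1/(EB_l)\quad(l<n),\qquad qb_0+\sum_{l=1}^nb_lp_l=0 .
\]
Let $\Lambda=b_0+\sum_lb_l\xi_l$. Then $|q\Lambda|\le1/E$ and
$b_n(q\xi_n-p_n)=q\Lambda-\sum_{l<n}b_l(q\xi_l-p_l)$. Hence
$|q\xi_l-p_l|\le n/(EB_l)$ for all $l$.

Put $w=\lceil\log q_0\rceil$, and let $\tau_l$ be the largest multiple of $\eta$ with
$\tau_lw\le\log(EB_l/n)$. For large $w_0$ we have $w\in[w_0,2w_0]$, $0\le\tau_l\le2$ and
\[
 \sum_l\log(EB_l/n)=\log q_0+\log E-n\log n\ge\Bigl(1+\frac\eps{3n}\Bigr)w .
\]
Finally $\eps/(3n)-n\eta\ge20(n+1)\eta$.
\end{proof}

For $I\subset\{0,1\}^N$ let $V_j(I)$ be the space of restrictions to $I$ of the real
polynomials of degree at most $j$.

\begin{lemma}[Slow growth]\label{lem:growth}
There is $\gamma_0>0$, and for each $N$ there is $j\ge0$, such that for every
$I\subset\{0,1\}^N$ the dimensions $r(I)=\dim V_j(I)$ and $k(I)=\dim V_{j+1}(I)$ satisfy
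\[
 k(I)\le(1+\eta)\,r(I),\qquad k(I)\le4\cdot2^{(1-\gamma_0)N}.
\]
\end{lemma}

\begin{proof}
Order the monomials in $s$ by degree and then lexicographically. Call a monomial standard if
its restriction to $I$ is not a combination of smaller monomials. Standard monomials are
squarefree, their divisors are standard, and those of degree at most $i$ form a basis of
$V_i(I)$. Let $m_i$ be the number of degree $i$. Counting pairs of a standard monomial and a
divisor of degree one less gives $(i+1)m_{i+1}\le(N-i)m_i$.

Put $e_0=3/\eta$, an integer, and $j_0=\lceil e_0N/(2e_0+1)\rceil$, $j=j_0+e_0-1$. For
$i\ge j_0$ we get $m_{i+1}\le(1+1/e_0)m_i$. So $m_{j+1}\le3m_i$ for each of the $e_0$ values
$j_0\le i\le j$. Summing gives $m_{j+1}\le\eta\,r(I)$, the first inequality.

For the second, with $x=e_0/(e_0+1)$,
\[
 k(I)\le\sum_{i\le j+1}\binom Ni\le x^{-j-1}(1+x)^N
 \le x^{-e_0-1}\bigl(x^{-e_0/(2e_0+1)}(1+x)\bigr)^N .
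\]
Here $x^{-e_0-1}\le4$. The last bracket is $2^{1-\gamma_0}$, where $1-\gamma_0<1$ is the
binary entropy of $e_0/(2e_0+1)$.
\end{proof}

\begin{proposition}[The supply]\label{prop:supply}
Put $f(J)=nr(J)+k(J)$. Let $L\ge1$ be an integer and let $S$ be a set of at least
$4(n+1)L\,2^{(1-\gamma_0)N}$ vertices. There is a non-empty $I\subset S$ with
\begin{equation}\label{eq:balanced}
 |I|=Lf(I),\qquad|I\setminus J|\ge L\bigl(f(I)-f(J)\bigr)\quad\text{for all }J\subset I .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:growth}, $|S|\ge Lf(S)$. Take a minimal non-empty $I\subset S$ with
$|I|\ge Lf(I)$. It has at least two elements, and $|J|<Lf(J)$ for its non-empty proper
subsets. Removing one element gives $|I|-1<Lf(I)$. Both assertions follow.
\end{proof}

\section{The construction}\label{sec:construction}

Put $L=\lceil C_1(N+\log h)\rceil$. The constant $C_1$ is large, and $C_0$ is large in terms
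of $C_1$. Suppose that the conclusion of Theorem~\ref{thm:B} fails.

\paragraph{Approximations.}
Apply Lemma~\ref{lem:transfer} at each $s\in S$. There are $O(1)$ possible vectors $\tau$,
so one of them occurs on a subset to which Proposition~\ref{prop:supply} applies. Renumber
the $a_l$ so that $\tau_1\ge\dots\ge\tau_n$. We obtain $I=\{s_1,\dots,s_m\}$ satisfying
\eqref{eq:balanced}, and integers $w_1<\dots<w_m$, $q_i$, $p_{il}$ with
\[
 1\le q_i\le e^{w_i},\quad|q_i\log a_l(s_i)-p_{il}|\le e^{-\tau_lw_i},\quad
 w_1\ge C_04^N,\quad w_{i+1}/w_i\ge\tfrac12C_04^N .
\]
Write $r=r(I)$ and $k=k(I)$. Then $r\le k\le(1+\eta)r$ and $m=L(nr+k)\le2^N$.

\paragraph{Fixed parameters.}
Put
\begin{gather*}
 \theta=1-\eta,\qquad\sigma=\eta^2/2,\qquad
 \mu=\frac{\eta(1-6\eta)}{n+1},\qquad\theta_l=\theta+l\mu\quad(0\le l\le n),\\
 Q=\lfloor e^{\eta(1-2\eta)L}\rfloor,\qquad R=\lceil e^{\eta(1-3\eta)L}\rceil,\qquad
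 v=5m/\eta^2,\qquad\omega=vQ,\\
 \rho=nrRh+1,\qquad B=4k\cdot k!\,\rho .
\end{gather*}
In Lemma~\ref{lem:params} we check \eqref{eq:sep} and the inequalities
\begin{gather}
 R\le Q,\qquad(1+2\sigma)Q\bigl((1+2\sigma)\theta\bigr)^L<1,\label{eq:P1}\\
 e\rho/\omega\le\eta^2,\qquad(n+1)\log(2B)\le\eta^2w_1,\label{eq:P2}\\
 (4v)^k\binom{k+m}k\sum_{l=1}^nR^{-rl}(\theta_l/\theta)^m<\eta^2/5 .\label{eq:P3}
\end{gather}

\paragraph{The torus.}
Choose a basis of $V_{j+1}(I)$ consisting of monomials. Choose $k$ vertices of $I$ at which
the matrix of their values is invertible, and let $\Delta\le k!$ be the absolute value of
its determinant. For $\phi\in V_{j+1}(I)$ let $z(\phi)\in\R^k$ be the vector of values at
these vertices. By Cramer's rule there are $\chi_i\in\Z^k$, with entries of modulus at most
$k!$, such that
\[
 \chi_i\cdot z(\phi)=\Delta\,\phi(s_i)\qquad\text{for all }\phi\in V_{j+1}(I).
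\]
Put $\lambda_i=q_i\chi_i$. Identifying $i$ with $s_i$, we have $k_J=k(J)$. In particular the
$\lambda_i$ span $\Q^k$.

\paragraph{Centers.}
Choose a basis of $V_j(I)$ consisting of monomials. Let $c=(c_1,\dots,c_n)$ run over the
$R^{nr}$ tuples of combinations of these monomials with coefficients in $\{0,\dots,R-1\}$.
The function $\sum_lc_l(s)\log a_l(s)$ lies in $V_{j+1}(I)$, because the $\log a_l$ are
affine. Define
\[
 z_c=z\Bigl(\sum_lc_l\log a_l\Bigr),\qquad y_c=\exp z_c,\qquad
 x_{c,i}=\Delta\sum_lc_l(s_i)\,p_{il},
\]
the exponential being taken in each coordinate. The $c_l(s)$ are integers in $[0,rR]$. So
the centers $(y_c,x_c)$ have integer coordinates, and $0\le z_{c,\nu}\le\rho-1$.

\begin{lemma}\label{lem:surj}
For arbitrarily large $H$, the polynomials of weight at most $H$ surject onto the
$H$-packets at these centers.
\end{lemma}

\begin{proof}
We have $y_c^{\lambda_i}=\prod_la_l(s_i)^{q_i\Delta c_l(s_i)}$, and $a(s_i)$ has no power
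relation. So $(y_c^{\lambda_i})_{i\in J}$ determines the restriction of each $c_l$ to $J$.
This confines the coefficients of $c_l$ to an affine space of dimension $r-r(J)$. Hence
$K_J\le R^{n(r-r(J))}$, and for $J=I$ we see that the centers are distinct. By
\eqref{eq:balanced} and $R\le Q$,
\[
 K_J\bigl((1+2\sigma)Q\bigr)^{k-k_J}\le\bigl((1+2\sigma)Q\bigr)^{f(I)-f(J)}
 \le\bigl((1+2\sigma)Q\bigr)^{(m-|J|)/L}.
\]
Now \eqref{eq:P1} gives \eqref{eq:vol}, and Theorem~\ref{thm:interp} applies.
\end{proof}

For such an $H$ let $M$ be the number of coefficients in a packet. As $H\to\infty$,
\begin{equation}\label{eq:M}
 M\sim\frac{R^{nr}\theta^mH^{k+m}}{(k+m)!\,v^k\prod_iw_i}.
\end{equation}
Choose $M$ monomials of weight at most $H$ with linearly independent packets, and let
$\mathcal P$ be the set of their integer combinations. Every non-zero $P\in\mathcal P$ has
a non-zero packet.

\section{Arithmetic lower bound}

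\begin{lemma}\label{lem:arith}
The packet of a non-zero $P\in\mathcal P$ has a coefficient of modulus at least
$e^{-4mH/v}$.
\end{lemma}

\begin{proof}
Choose a center at which the packet is not zero, and there a non-zero coefficient of least
order. In the formula \eqref{eq:chart} for $X_i$, replace each logarithm by its Taylor
polynomial of degree $T_i=\lfloor v_i/v\rfloor$. This amounts to adding to $u_i$ a series
of order greater than $v_i$, so the chosen coefficient does not change. Since $y_c$, $x_c$
and the $\lambda_i$ are integral, that coefficient becomes an integer on multiplication by
$\prod_i\lcm(1,\dots,T_i)^{\lfloor H/w_i\rfloor}$. This product is at most
$e^{2mH/(\theta v)}\le e^{4mH/v}$.
\end{proof}

\section{Analytic upper bound with nested labels}

For $P\in\mathcal P$ and $\beta\in\Z_{\ge0}^m$ define the entire function
\[
 \Phi_\beta(z,u)=\frac1{\beta!}\,\partial_u^\beta\,
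 P\bigl(e^{z_1},\dots,e^{z_k},(\lambda_i\cdot z+u_i)_i\bigr).
\]
It vanishes unless $w\cdot\beta\le H$. Define $d_l(c)\in\R^m$ and the \emph{label of level
$l$} by
\[
 d_l(c)_i=\Delta\,c_l(s_i)\bigl(p_{il}-q_i\log a_l(s_i)\bigr),\qquad
 E_l(c)=d_{l+1}(c)+\dots+d_n(c)\quad(0\le l\le n).
\]
Then $|d_l(c)_i|\le Be^{-\tau_lw_i}$. The label $E_l(c)$ takes at most $R^{r(n-l)}$ values.
Also $x_{c,i}=\lambda_i\cdot z_c+E_0(c)_i$, so the coefficient of $t^\alpha u^\beta$ in the
chart at $c$ is
\begin{equation}\label{eq:row}
 [t^\alpha]\ \Phi_\beta\bigl(z_c+\log(1+t),\,E_0(c)\bigr).
\end{equation}

Suppose that the coefficients of $P$ have modulus at most $e^{\eta^2H}$. On the polydisc
$|z_\nu|\le e\rho$ we have $|\lambda_i\cdot z+E_l(c)_i|\le Be^{w_i}$. Estimating each
monomial with \eqref{eq:P2}, we get there, for large $H$,
\begin{equation}\label{eq:growth}
 |\Phi_\beta(z,E_l(c))|\le(2B)^{H/w_1}\exp\bigl(H-w\cdot\beta+2\eta^2H+o(H)\bigr)\le e^{2H}.
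\end{equation}

\begin{lemma}\label{lem:dirichlet}
For large $H$ there is a non-zero $P\in\mathcal P$, with coefficients of modulus at most
$e^{\eta^2H}$, such that
\[
 |\Phi_\beta(z,E_l(c))|\le e^{-2H+o(H)}\qquad(|z_\nu|\le\rho)
\]
for all $c$, all $1\le l\le n$ and all $\beta$ with $w\cdot\beta\le\theta_lH$.
\end{lemma}

\begin{proof}
Consider the Taylor coefficients of total degree less than $4H$ of these functions, in the
variables $z_\nu/\rho$. They are real linear forms in $P$. Their number $M'$ is at most
\[
 (1+o(1))\,\frac{(4H)^k}{k!}\sum_{l=1}^nR^{r(n-l)}\frac{(\theta_lH)^m}{m!\prod_iw_i}.
\]
By \eqref{eq:M} and \eqref{eq:P3}, $5M'<\eta^2M$ for large $H$.

At least $e^{\eta^2HM}$ elements of $\mathcal P$ have coefficients in $[0,e^{\eta^2H}]$. On
them the forms are bounded by $e^{2H}$, by \eqref{eq:growth}. So their values lie in at most
$e^{5HM'}$ boxes of side $e^{-2H}$. Let $P$ be the difference of two elements in one box.
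By \eqref{eq:growth} again, a Taylor coefficient of total degree $d\ge4H$ has modulus at
most $e^{2H-d}$. Summing the Taylor series gives the claim.
\end{proof}

\begin{proposition}\label{prop:upper}
Every coefficient in the packet of this $P$ has modulus at most
$2^{H/v}e^{-10\eta^2H+o(H)}$.
\end{proposition}

\begin{proof}
Fix $c$ and $\beta$ with $w\cdot\beta<\theta H$, and let $|z_\nu|\le\rho$.

\emph{Expansion.} For $1\le l\le n$, Taylor's formula in $u$ gives
\[
 \Phi_\delta(z,E_{l-1}(c))=\sum_{\delta'\ge\delta}\binom{\delta'}{\delta}
 d_l(c)^{\delta'-\delta}\,\Phi_{\delta'}(z,E_l(c)).
\]
In a non-zero term the scalar has modulus at most
$(2B)^{H/w_1}e^{-\tau_lw\cdot(\delta'-\delta)}$. Start from $\delta_0=\beta$ and apply this
for $l=1,2,\dots$. Stop expanding a term as soon as its index $\delta_l$, $l\ge1$, satisfies
$w\cdot\delta_l\le\theta_lH$. This writes $\Phi_\beta(z,E_0(c))$ as a sum of $e^{o(H)}$
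terms. By Lemma~\ref{lem:dirichlet} and \eqref{eq:P2}, each stopped term is at most
$e^{-2H+\eta^2H+o(H)}$.

\emph{The other terms.} Put $W_l=w\cdot\delta_l$. In a term that is never stopped,
$W_0<\theta_0H$ and $W_l>\theta_lH$ for $1\le l\le n$. By \eqref{eq:growth} and
\eqref{eq:P2} it is at most
\[
 \exp\Bigl(H-W_n-\sum_{l=1}^n\tau_l(W_l-W_{l-1})+3\eta^2H+o(H)\Bigr).
\]
As $\tau_1\ge\dots\ge\tau_n\ge0$, this expression is non-decreasing in $W_0$ and
non-increasing in $W_1,\dots,W_n$. We may therefore replace each $W_l$ by $\theta_lH$. By
\eqref{eq:sim},
\[
 1-\theta_n-\mu\sum_l\tau_l\le\eta-\mu(n+1)(1+20\eta)
 =\eta-\eta(1-6\eta)(1+20\eta)\le-13\eta^2 .
\]
So $|\Phi_\beta(z,E_0(c))|\le e^{-10\eta^2H+o(H)}$. Finally apply Cauchy's estimate to
\eqref{eq:row} on $|t_\nu|=\frac12$, where $|\log(1+t_\nu)|<1$, and use $|\alpha|<H/v$.
\end{proof}

\section{Parameters and the end of the proof}

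\begin{lemma}\label{lem:params}
If $C_1$ and then $C_0$ are large enough, \eqref{eq:sep} and
\eqref{eq:P1}--\eqref{eq:P3} hold.
\end{lemma}

\begin{proof}
We have $Q/R\ge e^{\eta^2L}/4\ge2h$. This gives $R\le Q$. Since $\rho\le2mRh$, it also gives
$e\rho/\omega\le\eta^2$. Next,
\[
 (1+2\sigma)Q\bigl((1+2\sigma)\theta\bigr)^L
 \le\exp\bigl(\eta^2+\eta(1-2\eta)L+(\eta^2-\eta)L\bigr)=e^{\eta^2(1-L)}<1 .
\]

For \eqref{eq:P3}, use $m\le(n+1)(1+\eta)Lr$ and $(1-6\eta)(1+\eta)\le(1-4\eta)(1-\eta)$:
\[
 (\theta_l/\theta)^m\le e^{l\mu m/\theta}\le e^{\eta(1-4\eta)Lrl}\le R^{rl}e^{-\eta^2Lr}.
\]
Also $\binom{k+m}k\le(2m)^k$, $k\le2r$ and $8vm\le40\cdot4^N/\eta^2$. So the left side of
\eqref{eq:P3} is at most $n\bigl((40\cdot4^N/\eta^2)^2e^{-\eta^2L}\bigr)^r$. This is less
than $\eta^2/5$ for large $C_1$.

Each of $k$, $\log R$, $\log h$ is at most $m$, so $\log(2B)=O(m^2)=O(4^N)$. The second
inequality of \eqref{eq:P2} now follows from $w_1\ge C_04^N$. Finally the left side of
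\eqref{eq:sep} is at most
\[
 \frac1Q+\frac{5m}{\eta^2C_04^N}+\frac{4m}{C_04^N}\le\sigma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Lemma~\ref{lem:arith} and Proposition~\ref{prop:upper} give, for arbitrarily large $H$,
\[
 10\eta^2H\le(4m+\log2)H/v+o(H)\le\eta^2H+o(H).
\]
This is a contradiction. The parameter $H$ does not enter $C_0$ or $\gamma_0$, so both are
effective.
\end{proof}

\part{The theorems, and remarks}

We may assume that $A$ is large.

\section{Small coefficients}

\begin{lemma}\label{lem:small}
Almost all tuples satisfy \eqref{eq:main} and \eqref{eq:hom} for all $b_0$ and all $b\ne0$
with $\Pi(b)\le A^{1/4}$, and have no power relation.
\end{lemma}

\begin{proof}
Fix $b$, say with $|b_n|=H(b)$, and put $\psi=(\log A)^{-\eps}\Pi(b)^{-1-\eps}$. Fix
$a_1,\dots,a_{n-1}$. In a range $X\le a_n\le eX$, the failure of \eqref{eq:main} confines
$\log a_n$ to $O(H(b))$ intervals of length $2\psi/H(b)$. So it occurs for
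$O(\psi A+H(b)\log A)$ integers $a_n\le A$. The failure of \eqref{eq:hom} confines
$\log a_n$ to one interval of length $2\psi$, and occurs for $O(\psi A+1)$ integers.

The series $\sum_b\Pi(b)^{-1-\eps}$ converges. In particular $O(A^{1/2})$ vectors have
$\Pi(b)\le A^{1/4}$. So the number of failing tuples is
$O(A^n(\log A)^{-\eps}+A^{n-1/4}\log A)$.

If $a$ has a power relation, Cramer's rule applied to the exponents of its prime factors
gives one with $H(b)\le n!\,(2\log A)^n$. Such a tuple has already been counted.
\end{proof}

\section{Random cubes}

Put
\[
 y_-=\exp\bigl((\log A)^{1/4}\bigr),\qquad y_+=\exp\bigl((\log A)^{1/2}\bigr),\qquad
 \delta=\frac1{\log A},\qquad N=\Bigl\lfloor\frac18\log\log A\Bigr\rfloor .
\]
A \emph{cell} is the set of primes in $(y,(1+\delta)y]$, where
$y=y_-(1+\delta)^i\le y_+$ and $i\ge0$. By the prime number theorem with the classical
error term, a cell has at least $y/(\log A)^2$ elements. The sum of $1/p$ is at most
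$2\delta$ over one cell, and is $\frac14\log\log A+O(1)$ over all cells.

Call an integer \emph{regular} if it has at least $N$ prime factors in cells and is not
divisible by a product of two primes, equal or not, from one cell.

\begin{lemma}\label{lem:regular}
Almost all integers $a\le A$ are regular.
\end{lemma}

\begin{proof}
The second condition fails for $O(A\delta\log\log A)$ integers. For multiplicative $f$ with
$0\le f\le1$, \cite[Theorem~01]{HT} and Mertens' theorem give
\[
 \sum_{a\le A}f(a)\ll A\exp\Bigl(-\sum_{p\le A}\frac{1-f(p)}p\Bigr).
\]
Take $f(a)=2^{-\omega^*(a)}$, where $\omega^*(a)$ counts the distinct prime factors in
cells. So $\omega^*(a)<N$ for $O(2^NA(\log A)^{-1/8})$ integers, and
$2^N\le(\log A)^{(\log2)/8}$.
\end{proof}

Let $a$ be a tuple of regular integers at most $A$. In each $a_l$ take the $N$ smallest
prime factors that lie in cells, and replace each by an arbitrary prime of its own cell. The
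resulting tuples form the \emph{class} of $a$. They are regular and have the same cofactors
and cells. So distinct classes are disjoint, and all classes lie in $[1,2A]^n$.

A class is in bijection with a product $\Omega_1\times\dots\times\Omega_N$. Here
$\Omega_\nu$ is a product of $n$ cells, and records the $\nu$-th chosen prime of each
coordinate.

\begin{lemma}\label{lem:line}
Fix a class, an index $\nu$, and values of all factors other than $\Omega_\nu$. Let
$w\ge\frac19\log A$. The tuple has an exception of scale in $[w,2w]$ for a proportion at
most $(\log A)^{-2}$ of the elements of $\Omega_\nu$. For $n\ge2$ the same holds for the
vector $(\log a_1,\dots,\log a_n)$, in any fixed order, with $n-1$ in place of $n$ in
Definition~\ref{def:exc}.
\end{lemma}

\begin{proof}
We have $\log a_l=x_l+\log p_l$ with $0\le x_l\le\log2A\le w^2$ fixed and with $p_l$ in a
cell. Since $w\ge C\log y_+$, Theorem~\ref{thm:A} applies. It bounds the proportion by
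$O((\log A)^{2n+1}y_-^{-\kappa})$.
\end{proof}

\begin{proposition}\label{prop:class}
In a class, let $\mathcal B$ be the set of tuples that have no power relation and have an
exception of scale at least $\frac14\log A$. Then $\mathcal B$ has density
$O((\log A)^{-c})$ in the class, for a constant $c>0$.
\end{proposition}

\begin{proof}
For each $a\in\mathcal B$ fix one such scale $w(a)$. Choose
$\pi_\nu^0,\pi_\nu^1\in\Omega_\nu$, $1\le\nu\le N$, uniformly and independently. Let $a(s)$
be the tuple given by $(\pi_1^{s_1},\dots,\pi_N^{s_N})$. This is a cube of dimension $N$ and
height $h=\log2A$, and each vertex is uniformly distributed in the class. Put
$S=\{s:a(s)\in\mathcal B\}$. The density of $\mathcal B$ is the expectation of $|S|/2^N$.

Put $W=C_04^N$. As $4^N\le(\log A)^{1/5}$, all the scales $w(a)$ are at least $W$. Call
$s\ne s'$ \emph{close} if both lie in $S$ and the ratio of their scales is between $1/W$ and
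$W$.

Given $s\ne s'$, choose $\nu$ with $s_\nu\ne s'_\nu$, and condition on all choices except
$\pi_\nu^{s'_\nu}$. This fixes $a(s)$. If the pair is close, then $a(s')$ has an exception
in one of $O(N)$ ranges $[w,2w]$, with $w\ge\frac14\log A$, that are determined by $a(s)$.
By Lemma~\ref{lem:line} this has probability $O(N(\log A)^{-2})$. Summing over at most $4^N$
pairs, a close pair exists with probability at most $1/\log A$.

If there is no close pair, Theorem~\ref{thm:B} applies to $S$. So the density of
$\mathcal B$ is at most $C_0(N+\log h)2^{-\gamma_0N}+1/\log A$.
\end{proof}

\section{The theorems and the corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Discard the tuples excluded by Lemmas~\ref{lem:small} and~\ref{lem:regular}. If a remaining
tuple fails \eqref{eq:main}, it does so with $\Pi(b)>A^{1/4}$. It then belongs to the set
$\mathcal B$ of its class. The classes are disjoint subsets of $[1,2A]^n$, so
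Proposition~\ref{prop:class} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Discard the same tuples, and also those with some $a_l\le A^{1/2}$. For $n=1$ nothing is
left to prove. Let $n\ge2$, and suppose that \eqref{eq:hom} fails with $\Pi(b)>A^{1/4}$.

Put a coordinate with $|b_l|=H(b)$ first, and let $\Pi'=\Pi(b)/H(b)$. The form has modulus
at most $\Pi'^{-1-\eps}\le1$. Hence $H(b)\le n\Pi'\log A$, and so $\Pi'\ge A^{1/9}$. Thus
the reordered vector of logarithms has an exception whose scale $\log\Pi'$ lies between
$\frac19\log A$ and $n\exp(A^c)$.

Let $C,\kappa$ be the constants of Theorem~\ref{thm:A} for $n-1$. The scales up to
$C\log A$ are covered by $O(1)$ ranges $[w,2w]$. By Lemma~\ref{lem:line} they account for
$O(A^n(\log A)^{-2})$ tuples. The larger scales are covered by $O(A^c)$ ranges. For each of
these apply Theorem~\ref{thm:A} with $x_l=0$ and $p=a$, in the dyadic boxes with
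$y_l\in\{A/2,A/4,\dots\}$ and $y_l\ge A^{1/2}/2$. Together they account for
$O(A^{n+c-\kappa/2}\log A)$ tuples. Take $c=\kappa/4$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:main} and~\ref{cor:LW}]
Corollary~\ref{cor:main}(1) is the case $n=1$ of Theorem~\ref{thm:main}. For (2), apply the
theorem with $\eps/n$ and use $\Pi(b)\le H(b)^n$. For real $\Lambda$,
\[
 |e^\Lambda-1|\ge1-e^{-|\Lambda|}\ge\tfrac12\min(1,|\Lambda|).
\]
With $\Lambda=p\log x-q\log y$ this gives (3). The same inequality gives
Corollary~\ref{cor:LW} from Theorems~\ref{thm:hom} and~\ref{thm:main}, since almost all
tuples have $a_1\ge2\log A$.
\end{proof}

\section{Remarks}

\begin{remark}[Where the factor $H(b)$ is lost]
Theorem~\ref{thm:A} treats homogeneous forms with the optimal exponent, but only one scale
at a time. Theorem~\ref{thm:B} needs both rational centers and rational slopes, and hence
rational approximations to the logarithms themselves. A failure of \eqref{eq:hom} gives
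approximations only to their ratios. A version of Theorem~\ref{thm:B} for such
approximations would remove the restriction on $H(b)$ in Theorem~\ref{thm:hom}. We have not
proved one.
\end{remark}

\begin{remark}[Fixed tuples]
A constant map is a cube. If a tuple without a power relation had exceptions of unbounded
scale, one could assign separated scales to all $2^N$ vertices, contrary to
Theorem~\ref{thm:B} for large $N$. So Theorem~\ref{thm:B} contains the ineffective theorem
of \cite{C} for integers.
\end{remark}

\begin{remark}[Effectivity]
Inequality \eqref{eq:main} contains no unspecified constant, and the bound for the number of
failing tuples is effective. The proof does not decide whether a given tuple fails. It uses
the many prime factors of a typical integer, and says nothing about tuples of primes.
\end{remark}

\end{document}
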